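# The full Hall algebra of constructible functions as an enveloping algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Xiao and Xu identified the enveloping algebra of the Lie algebra $L$ of constructible functions on indecomposable modules with a subalgebra of the Hall algebra $H$ of all constructible functions. We show that, for every finitely generated complex algebra, $H$ is free over $U(L)$ with a PBW basis, and we determine when $H=U(L)$. For every quiver we prove that the whole of $H$ is an enveloping algebra. We also give Borcherds–Serre presentations of both $H$ and $L$, and determine all simple roots and their multiplicities.

## 1. Results

Let $Q$ be a finite quiver, with loops and cycles allowed, and let $\Lambda$ be a quotient of $\mathbb CQ$. Every finitely generated $\mathbb C$-algebra has this form. Let $M_d$ be the set of isomorphism classes of $\Lambda$-modules of dimension vector $d$, and let $I_d\subset M_d$ consist of the indecomposables. Write $CF$ for $\mathbb Q$-valued constructible functions and $\int$ for integration against the Euler characteristic. Put
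$$H=\bigoplus_d CF(M_d),\qquad L=\bigoplus_d CF(I_d),\qquad (f*g)(Z)=\int_{U\subset Z}f(U)\,g(Z/U).$$
Then $H$ is an associative algebra and $L$ is a Lie subalgebra [J, DXX].

### Previous results

* Riedtmann [Rie] proved $H=U(L)$ for representation-finite algebras. Joyce [J] proved the analogue for finitely supported functions, when these form a subalgebra.
* Ding, Xiao and Xu [DXX, Theorem 4.2] treated all finite-dimensional $\Lambda$. Over $\mathbb Q$, they identify $U(L)$ with the span $R\subset H$ of the characteristic functions of Krull–Schmidt sets. Bai and Xu [BX] extended this to exact categories. These theorems give no description of $H$ beyond $R$ and no presentation of $L$.
* For $\Lambda=\mathbb CQ$, the spherical subalgebra of $H$, whose graded pieces are finite-dimensional, has a Serre presentation. This is due to Schofield and Lusztig [Lu], and to Hennecart [He] when there are loops. See [FX] for a doubled version and [FMV] for explicit computations with affine quivers.
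* Over a finite field, the full Hall algebra of a quiver is the positive half of a quantum Borcherds algebra, by Sevenhant and Van den Bergh [SV]. Their proof uses a positive definite form.
* For acyclic $Q$, Fang, Lan and Xiao [FLX] observe that a double of $L$ has a triangular decomposition and a nondegenerate form, and describe it on that ground as a generalized Kac–Moody algebra. These properties alone do not give a presentation. The pairing $\int fg$ is indefinite whenever $I_d$ is infinite, so the positivity arguments of [Bo, SV] do not apply.

### New results

**Theorem A.** *For every $\Lambda$ there is a totally ordered family $(c_j)$ of homogeneous elements of $H$ whose ordered monomials form a basis of $H$ as a left $U(L)$-module. Moreover, $H=U(L)$ if and only if every $I_d$ is finite.*

A representation-infinite finite-dimensional algebra has some infinite $I_d$, by the second Brauer–Thrall theorem [Ba]. So the algebra $R$ of [DXX] is a proper subalgebra of $H$ in every case not already covered by Riedtmann.

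Let $\langle a,b\rangle=\sum_i a_ib_i-\sum_{i\to j}a_ib_j$ and $(a,b)=\langle a,b\rangle+\langle b,a\rangle$. Let $\epsilon_i$ be the coordinate vectors, and call a vertex *real* if it has no loop. Put
$$F=\{d\in\mathbb N^{Q_0}\setminus\{0\}:\ (d,\epsilon_i)\le0\text{ for all }i\},\qquad \Pi=\{\epsilon_i: i\text{ real}\}\sqcup F .$$
Let $F^{c}\subset F$ consist of the vectors with connected support; this is Kac's fundamental region. Note that $(\alpha,d)\le0$ for $\alpha\in F$ and $d\in\mathbb N^{Q_0}$.

Given vector spaces $W=(W_\alpha)_{\alpha\in F}$, put $W_{\epsilon_i}=\mathbb Qe_i$ for real $i$. Let $\mathfrak n(W)$ be the Lie algebra generated by the $W_\gamma$, in degrees $\gamma\in\Pi$, with relations
$$(\operatorname{ad}e_i)^{1-(\epsilon_i,\gamma)}W_\gamma=0\quad(\gamma\ne\epsilon_i),\qquad [W_\alpha,W_\beta]=0\quad(\alpha,\beta\in F,\ (\alpha,\beta)=0).\tag{S}$$
This is the positive part of a Borcherds algebra in which $\alpha$ is a simple root of multiplicity $\dim W_\alpha$. Let $\mathfrak c=2^{\aleph_0}$.

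**Theorem B.** *Let $\Lambda=\mathbb CQ$ for any finite quiver $Q$.*

1. *There is a graded Lie subalgebra $\tilde L$ with $L\subset\tilde L\subset H$ and $H=U(\tilde L)$.*
2. *There are subspaces $W_\alpha\subset\tilde W_\alpha\subset H_\alpha$, for $\alpha\in F$, such that $L=\mathfrak n(W)$ and $\tilde L=\mathfrak n(\tilde W)$.*
3. *We have $\dim\tilde W_\alpha=\mathfrak c$ for all $\alpha\in F$. We have $\dim W_\alpha=\mathfrak c$ for $\alpha\in F^c$, and $W_\alpha=0$ otherwise.*

Two consequences are immediate.

* Up to graded isomorphism, $H$ and $L$ do not depend on the orientation of $Q$.
* If $(\epsilon_i,\epsilon_j)<0$ for all $i,j$, then $L$ is a free Lie algebra and $H$ is a free associative algebra. This applies to $\Lambda=\mathbb C\langle x_1,\dots,x_g\rangle$ with $g\geq2$.

We work over $\mathbb Q$ and make no claim about integral forms. For algebras with relations, we do not decide whether $H$ is always an enveloping algebra.

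The proof of Theorem B first establishes a presentation inside a tensor category of constructible kernels, using a Casimir operator in place of positivity (§§4–5). A factorization lemma then transfers it to vector spaces (§6). The multiplicities are computed in §7.

## 2. Constructible kernels

Maps of complex constructible sets are assumed to have constructible graphs. We use three standard facts:

* Quotients by constructible equivalence relations exist as constructible sets. In particular, $M_d$ and $I_d$ are constructible.
* Euler integration preserves constructibility and satisfies Fubini's theorem.
* The integral of a torus-invariant function equals its integral over the fixed locus.

Consider the category with an object $[X]$ for each constructible set $X$, with
$$\operatorname{Hom}([X],[Y])=CF(X\times Y),\qquad (K'\circ K)(x,z)=\int_yK(x,y)K'(y,z).$$
Disjoint union is the direct sum, and Cartesian product is a symmetric tensor product with unit $\mathbb 1=[\mathrm{pt}]$. Let $\mathcal K$ be the idempotent completion. Similar categories appear in [HS].

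Put $\Gamma=\operatorname{Hom}(\mathbb 1,-)$, so that $\Gamma[X]=CF(X)$. There is an external product $\boxtimes:\Gamma A\otimes\Gamma B\to\Gamma(A\otimes B)$, usually not surjective. Testing on characteristic functions of points shows that a morphism out of $A_1\otimes\dots\otimes A_n$ is determined by its values on the elements $a_1\boxtimes\dots\boxtimes a_n$. Thus $\Gamma$ is faithful, and multilinear identities can be checked on elements. Graded objects are always handled degree by degree.

Fix objects $A_\alpha$ indexed by a set of colours. For a finite set $S$ with colouring $s\mapsto\alpha(s)$, put
$$T[S]=\Gamma\Big(\bigotimes_{s\in S}A_{\alpha(s)}\Big),\qquad D[S]=\sum_{\emptyset\ne S'\subsetneq S}T[S']\boxtimes T[S\setminus S'].$$
Call the elements of $D[S]$ *decomposable*. By Maschke's theorem, for $S\neq\emptyset$ we can choose complements $T[S]=D[S]\oplus P[S]$ compatible with all colour-preserving bijections.

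The next lemma is a multilinear analogue of the polynomiality criterion of Erman, Sam and Snowden [ESS].

**Lemma 1.** *The external product gives an isomorphism*
$$\bigoplus_{\pi}\ \bigotimes_{B\in\pi}P[B]\longrightarrow T[S],$$
*where $\pi$ runs over the set partitions of $S$.*

*Proof.* We use induction on $|S|$. Surjectivity is immediate.

Suppose a nonzero element $(r_\pi)$ maps to zero. Choose $B$ maximal under inclusion among the blocks of the partitions with $r_\pi\ne0$. By induction, the terms with $B\in\pi$ sum to a nonzero element of $P[B]\otimes T[S\setminus B]$. Elements of $T[S\setminus B]$ are functions of variables indexed by $S\setminus B$. Fix values of these variables at which this sum becomes a nonzero element $p\in P[B]$.

If $r_\pi\neq0$ and $B\notin\pi$, then $B$ meets at least two blocks of $\pi$, by maximality. The same evaluation therefore sends this term into $D[B]$. Hence $p\in P[B]\cap D[B]=0$, a contradiction. ∎

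## 3. Proof of Theorem A

The kernel $\chi\{U\subset Z:U\cong X,\ Z/U\cong Y\}$ makes $\mathbf H=([M_d])_d$ a graded algebra in $\mathcal K$. Put $\mathbf L=([I_d])_d$. Then $\Gamma\mathbf H=H$ and $\Gamma\mathbf L=L$. Let $m_n:\mathbf L^{\otimes n}\to\mathbf H$ be the multiplication.

Let $Z_1,\dots,Z_r$ be indecomposable. The value of $m_n(\Phi)$ at $\bigoplus Z_j$ is an integral over flags with $n$ indecomposable subquotients. As in [Rie, DXX], let $(\mathbb C^*)^r$ scale the summands. In a fixed flag, each subquotient comes from a single $Z_j$. Hence
$$m_n(\Phi)(Z_1\oplus\dots\oplus Z_r)=\begin{cases}0&r>n,\\ \sum_{\sigma\in S_n}\Phi(Z_{\sigma1},\dots,Z_{\sigma n})&r=n.\end{cases}\tag{1}$$
Taking $n=2$ shows that $\mathbf L$ is a Lie subalgebra of $\mathbf H$.

**Lemma 2.** *The symmetrization map $\operatorname{Sym}\mathbf L\to\mathbf H$ is an isomorphism in $\mathcal K$.*

*Proof.* Decompose $\mathbf H$ by the number of indecomposable summands. By (1), the map is block triangular. By (1) and Krull–Schmidt, its $n$th diagonal block has as inverse $1/n!$ times pullback along the direct sum map. ∎

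Filter $H$ by the subspaces $H^{\le n}$ of functions supported on modules with at most $n$ summands. By Lemma 2 and (1), $H^{\le n}$ is the sum of the images of the $m_k$ with $k\le n$. Also $m_n(\Phi)*m_k(\Phi')=m_{n+k}(\Phi\boxtimes\Phi')$, so the filtration is multiplicative.

Take dimension vectors as colours and $A_d=[I_d]$. Formula (1) and Lemma 1 give algebra isomorphisms
$$\operatorname{gr}H\cong\bigoplus_{S}T[S]_{\operatorname{Aut}S}\cong\operatorname{Sym}\Big(\bigoplus_{S\ne\emptyset}P[S]_{\operatorname{Aut}S}\Big).$$
Here $S$ runs over isomorphism classes of coloured sets, and subscripts denote coinvariants.

The terms with $|S|=1$ give $L$. Let $(c_j)$ lift a homogeneous basis of the terms with $|S|\ge2$. Ordered monomials in a basis of $L$ followed by the $c_j$ form a basis of $H$. The PBW theorem for $L$ now gives the first assertion.

If every $I_d$ is finite, then $P[S]=0$ for $|S|\ge2$. If $I_d$ is infinite, the characteristic function of the diagonal of $I_d\times I_d$ is symmetric and not decomposable, so the family $(c_j)$ is nonempty. ∎

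## 4. Recognizing Borcherds algebras without positivity

In this section $\mathcal C$ is either $\mathcal K$ or the category of $\mathbb Q$-vector spaces.

### 4.1. The universal algebras

For a finite $F$-coloured set $S$, consider the functor $W\mapsto W^S=\bigotimes_{s\in S}W_{\alpha(s)}$. Let $\mathcal S$ be the category of finite direct sums of summands of these functors. By Schur–Weyl duality, $\mathcal S$ is semisimple abelian, and the colour-preserving bijections $S\to S'$ form a basis of $\operatorname{Hom}(W^S,W^{S'})$.

Consequently, objects of $\mathcal S$ can be evaluated at any family $V=(V_\alpha)_{\alpha\in F}$ in $\mathcal C$. Evaluation is an additive symmetric monoidal functor. It preserves cokernels, since these split in $\mathcal S$.

The graded pieces of $\mathfrak n$ and of $\mathcal U=U(\mathfrak n)$ belong to $\mathcal S$. So $\mathfrak n(V)$ and $\mathcal U(V)$ are defined in $\mathcal C$, have the usual universal properties, and satisfy PBW. They are also graded by *content*, the multiset of letters $\gamma\in\Pi$ occurring in a monomial.

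Write $|x|$ for the degree of $x$, and $x\wedge y=x\otimes y-y\otimes x$. A *twisted cobracket* on a graded Lie algebra $\mathfrak g$ is a degree-preserving morphism $\delta:\mathfrak g\to\bigwedge^2\mathfrak g\subset\mathfrak g\otimes\mathfrak g$ such that
$$\delta[x,y]=x\cdot\delta y-y\cdot\delta x-(|x|,|y|)\,x\wedge y.\tag{2}$$
The dot is the adjoint action. We do not require the co-Jacobi identity.

Suppose a graded bialgebra $A$, with $\Delta x=\sum x'\otimes x''$, has a degree-preserving antisymmetric map $\delta:A\to A\otimes A$ satisfying $\delta1=0$ and
$$(\Delta\otimes1)\delta=(1\otimes\delta)\Delta+\sigma_{23}(\delta\otimes1)\Delta,\tag{3}$$
$$\delta(xy)=\delta x\,\Delta y+\Delta x\,\delta y+\tfrac12\sum\big((|x''|,|y'|)-(|x'|,|y''|)\big)\,x'y'\otimes x''y''.\tag{4}$$
Here $\sigma_{23}$ exchanges the second and third factors. Then $\delta$ restricts to a twisted cobracket on the primitive elements. Indeed, (3) and antisymmetry show that $\delta$ maps them into their exterior square, and (4) gives (2).

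On the free associative algebra with primitive generators $W_\gamma$, define
$$\delta(x_1\cdots x_n)=\tfrac12\sum_{S\sqcup S'=\{1,\dots,n\}}\Big(\sum_{s\in S,\,t\in S'}\operatorname{sgn}(s-t)\,(|x_s|,|x_t|)\Big)\,x_S\otimes x_{S'},$$
where $x_S$ is the subword indexed by $S$. The coefficient is antisymmetric in $(S,S')$ and additive in each argument. This gives (3) and (4).

The map $\delta$ kills the generators. By (2), it kills commutators of generators of orthogonal degrees. For $v\in W_\gamma$, put $v_n=(\operatorname{ad}e_i)^nv$. Induction using (2) gives
$$\delta v_n=-n\big((\epsilon_i,\gamma)+n-1\big)\,e_i\wedge v_{n-1}.$$
So $\delta$ kills all the relations (S). These are primitive, so by (4), $\delta$ descends to $\mathcal U$. We obtain a morphism in $\mathcal S$, and hence a twisted cobracket on every $\mathfrak n(V)$ that vanishes on the generators.

### 4.2. The recognition theorem

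The following argument adapts the Casimir method of Kostant and Garland–Lepowsky [GL]. Borcherds algebras in tensor categories also occur in [DHS].

**Proposition 3.** *Let $\mathfrak g$ be a Lie algebra in $\mathcal C$, graded by $\mathbb N^{Q_0}\setminus\{0\}$, with a twisted cobracket $\delta$. Then $\Omega=[\,,]\circ\delta$ satisfies a nonzero polynomial on each $\mathfrak g_d$. Let $V_d=V_d(\mathfrak g)$ be its generalized kernel, a direct summand of $\mathfrak g_d$. Assume:*

* **(R1)** *For each real $i$, $\mathfrak g_{\epsilon_i}=\mathbb 1$ with generator $e_i$, $\mathfrak g_{n\epsilon_i}=0$ for $n\ge2$, and each $\mathfrak g_d$ is killed by a power of $\operatorname{ad}e_i$.*
* **(R2)** *$[V_\alpha,V_\beta]=0$ whenever $\alpha,\beta\in F$ and $(\alpha,\beta)=0$.*

*Then the inclusions induce an isomorphism $\mathfrak n((V_\alpha)_{\alpha\in F})\cong\mathfrak g$. Moreover, $V_\alpha(\mathfrak n(W))=W_\alpha$ for every family $W$ in $\mathcal C$.*

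*Proof.* **Step 1: a second grading.** Put $\rho=\Omega+(d,d)$ on $\mathfrak g_d$. Applying the bracket to (2) gives
$$\Omega[x,y]=[\Omega x,y]+[x,\Omega y]-2(|x|,|y|)[x,y].$$
So $\rho$ is a derivation.

By induction on $d$, some nonzero polynomial $p$ with integer roots kills $\rho\otimes1+1\otimes\rho$ on $(\mathfrak g\otimes\mathfrak g)_d$. Since $\rho-(d,d)$ factors through the bracket, $p(\rho)(\rho-(d,d))=0$ on $\mathfrak g_d$. This continues the induction.

The generalized eigenobjects $\mathfrak g_{d,r}$ of $\rho$ therefore form a Lie algebra grading. Put $\kappa(d,r)=r-(d,d)$. Then $V_d$ is the piece with $\kappa=0$, and $e_i$ has bidegree $(\epsilon_i,2)$. Replace $\delta$ by its component preserving $r$. This keeps (2) and does not change $\Omega$.

**Step 2: a homotopy.** Define
$$\partial_2(x\wedge y)=[x,y],\qquad \partial_3(x\wedge y\wedge z)=[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y,$$
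and $\delta_2(x\wedge y)=x\wedge\delta y-y\wedge\delta x$. Let $\Box=\frac12(\rho-(d,d))$ in degree $d$, where $\rho$ acts on exterior powers as a derivation. Then $\Box$ commutes with $\partial_2$ and $\partial_3$.

For $w$ in $\bigwedge^2\mathfrak g$ we have $x\cdot w=\partial_3(x\wedge w)+x\wedge\partial_2w$. The definition of $\Omega$ and substitution into (2) give
$$\partial_2\delta=\Box\ \text{ on }\mathfrak g,\qquad \delta\partial_2-\partial_3\delta_2=\Box\ \text{ on }\textstyle\bigwedge^2\mathfrak g.$$
When $\kappa\ne0$, the operator $\Box$ is invertible. Hence
$$\textstyle(\bigwedge^3\mathfrak g)_{d,r}\xrightarrow{\partial_3}(\bigwedge^2\mathfrak g)_{d,r}\xrightarrow{\partial_2}\mathfrak g_{d,r}\qquad(\kappa\ne0)\tag{5}$$
is a cokernel diagram, with $\partial_2$ split. In particular, the $V_d$ generate $\mathfrak g$.

**Step 3: if $\mathfrak g_{d,r}\ne0$, then $\kappa\ge0$, and $\kappa>0$ unless $d\in\Pi$.** This step uses only (R1).

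For real $i$, define $f_i$ by letting $e_i\otimes f_ix$ be the component of $\delta x$ in $\mathfrak g_{\epsilon_i}\otimes\mathfrak g$. For $d\notin\mathbb N\epsilon_i$, equation (2) gives $[\operatorname{ad}e_i,f_i]=(d,\epsilon_i)$ on $\mathfrak g_d$. Both operators are locally nilpotent, so $\bigoplus_{d\notin\mathbb N\epsilon_i}\Gamma\mathfrak g_d$ is an integrable $\mathfrak{sl}_2$-module. Its set of bidegrees is therefore stable under
$$(d,r)\mapsto(d-h\epsilon_i,\ r-2h),\qquad h=(d,\epsilon_i).$$
This reflection lowers $\kappa$ by $2h$.

We now prove the claim by induction on $d$. It holds for real $\epsilon_i$. If $d\notin\Pi$, then $h>0$ for some real $i$, and reflection gives $\kappa\ge2h>0$.

Suppose $d\in F$. By Step 2 and induction, $d=\sum\gamma_j$ and $r=\sum(\gamma_j,\gamma_j)$ with all $\gamma_j\in\Pi$. Thus
$$\kappa=\sum_j-(\gamma_j,d-\gamma_j).\tag{6}$$
A term with $\gamma_j\in F$ is nonnegative. A term with $\gamma_j$ real equals $2-(\gamma_j,d)\ge2$. This proves the claim.

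**Step 4: the case $\mathfrak g=\mathfrak n(W)$.** This algebra satisfies (R1), and $\rho$ acts on the piece of content $\{\gamma_1,\dots,\gamma_n\}$ by $\sum(\gamma_j,\gamma_j)$. Suppose such a piece is nonzero, with $n\ge2$ and $\kappa=0$. By Step 3 its degree lies in $F$. By (6), the $\gamma_j$ lie in $F$ and are pairwise orthogonal. The piece then vanishes by (S), a contradiction. So $V_\alpha(\mathfrak n(W))=W_\alpha$.

**Step 5: conclusion.** Return to general $\mathfrak g$. Let $i$ be real, $\gamma\in\Pi\setminus\{\epsilon_i\}$ and $h=(\epsilon_i,\gamma)\le0$. The map $(\operatorname{ad}e_i)^{1-h}$ sends $V_\gamma$ to a piece with $\kappa=0$. The degree $d$ of that piece has height at least two and $(d,\epsilon_i)=2-h>0$, so $d\notin\Pi$. The piece vanishes by Step 3.

Together with (R2), this gives a bigraded homomorphism $\mathfrak n(V)\to\mathfrak g$. It is an isomorphism where $\kappa=0$, by Steps 3 and 4. Where $\kappa\ne0$, apply (5) to both algebras. The first two terms of (5) involve only lower degrees, so induction finishes the proof. ∎

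## 5. The Lie algebra of a quiver in $\mathcal K$

From now on, $\Lambda=\mathbb CQ$. For representations $X,Y$, put
$$C^0(X,Y)=\bigoplus_i\operatorname{Hom}(X_i,Y_i),\qquad C^1(X,Y)=\bigoplus_{a:i\to j}\operatorname{Hom}(X_i,Y_j).$$
For $\xi\in C^1(X,Y)$, let $E_\xi$ be the representation on $Y\oplus X$ with arrows $\left(\begin{smallmatrix}Y_a&\xi_a\\0&X_a\end{smallmatrix}\right)$.

For a scaling-invariant constructible function $\psi$ on a vector space $Z$, put
$$j_Z(\psi)=\int_{\mathbb PZ}\big(\psi-\psi(0)\big)=\int_{\mathbb PZ}\psi-(\dim Z)\,\psi(0).$$
This functional has two properties.

* **(a)** It is unchanged by pullback along a linear surjection. Indeed, the integrand vanishes on the kernel, and away from the kernel the projectivized map has affine spaces as fibres.
* **(b)** If $\psi$ on $Z_1\oplus Z_2$ is invariant under scaling each summand, then $j_{Z_1\oplus Z_2}(\psi)=j_{Z_1}(\psi)+j_{Z_2}(\psi)$. This is torus localization.

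Define
$$\Delta_0f(X,Y)=f(X\oplus Y),\qquad \Delta_1f(X,Y)=j_{C^1(X,Y)}\big(\xi\mapsto f(E_\xi)\big),$$
$$\delta f(X,Y)=\Delta_1f(Y,X)-\Delta_1f(X,Y).$$
By Fubini, these are given by constructible kernels, so they are morphisms $\mathbf H\to\mathbf H\otimes\mathbf H$. Torus localization gives $\Delta_0(f*g)=\Delta_0f*\Delta_0g$, the degenerate Green formula of [DXX].

Identity (7) below is a version of the projective Green formula of Xiao and Xu [XX]. We prove it for arbitrary quivers.

**Lemma 4.** *The morphism $\delta$ restricts to a twisted cobracket on $\mathbf L$.*

*Proof.* Let $f\in L$. If $X$ or $Y$ is zero, then $\Delta_1f(X,Y)=0$. Suppose $X=X_1\oplus X_2$ with both summands nonzero. Then $E_\xi$ is decomposable for $\xi$ in either $C^1(X_k,Y)$, so $\Delta_1f(X,Y)=0$ by (b). The same holds for decomposable $Y$. Hence $\delta$ maps $\mathbf L$ to $\bigwedge^2\mathbf L$.

Now fix $f\in L_\alpha$, $g\in L_\beta$ and arbitrary $X,Y$. Put $c=\dim C^1(X,Y)$. Consider the pairs $(\xi,U)$ with $U$ a subrepresentation of $E_\xi$. The group $\mathbb C^*$ acts by $t(\xi,U)=(t\xi,\tau_tU)$, where $\tau_t$ scales $Y$ by $t$ and fixes $X$. We integrate the invariant function $\Psi=f(U)g(E_\xi/U)$ over the set of nontrivial orbits in two ways.

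*First computation.* The orbits with $\xi\ne0$ contribute
$$\Delta_1(f*g)(X,Y)+c\,\Delta_0(f*g)(X,Y).$$
Let $N(X,Y)$ be the contribution of the orbits with $\xi=0$. It is symmetric in $X,Y$, because scaling $Y$ by $t$ and scaling $X$ by $t^{-1}$ act identically on subrepresentations of $X\oplus Y$.

*Second computation.* Fix $Y'=U\cap Y$ and the image $X'$ of $U$ in $X$. Put $X''=X/X'$ and $Y''=Y/Y'$, and choose graded vector space splittings. The graded subspaces with these invariants are uniquely of the form
$$U=(1+\phi)(Y'\oplus X'),\qquad \phi\in C^0(X',Y'')\subset C^0(X,Y).$$
Conjugating by $1+\phi$ replaces $\xi_a$ by $\eta_a=\xi_a+Y_a\phi-\phi X_a$. So $U$ is a subrepresentation exactly when $\eta(X')\subset Y'$.

The fibre over $(X',Y')$ is therefore the vector space $Z$ of such pairs $(\eta,\phi)$, and $\mathbb C^*$ acts on it by scalars. Writing $\langle X',Y''\rangle$ for the Euler form of the dimension vectors, we have
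$$\dim Z=c-\dim C^1(X',Y'')+\dim C^0(X',Y'')=c+\langle X',Y''\rangle.$$
On $Z$ we have $\Psi=f(E_{\eta'})g(E_{\eta''})$, where $(\eta',\eta'')$ is the image under the natural linear surjection $Z\to C^1(X',Y')\oplus C^1(X'',Y'')$. By (a) and (b),
$$\begin{aligned}\int_{\mathbb PZ}\Psi={}&\Delta_1f(X',Y')\,\Delta_0g(X'',Y'')+\Delta_0f(X',Y')\,\Delta_1g(X'',Y'')\\&+\big(c+\langle X',Y''\rangle\big)f(X'\oplus Y')\,g(X''\oplus Y'').\end{aligned}$$

Integrate over $(X',Y')$ and compare the two computations. The terms containing $c$ cancel because $\Delta_0$ is multiplicative. The Euler form term vanishes unless $X'\neq0$ and $Y''\ne0$. Since $f$ and $g$ are supported on indecomposables, it then also requires $Y'=0=X''$. Therefore
$$\Delta_1(f*g)+N=\Delta_1f*\Delta_0g+\Delta_0f*\Delta_1g+\langle\alpha,\beta\rangle\,f\boxtimes g.\tag{7}$$
Antisymmetrizing removes $N$ and gives
$$\delta(f*g)=\delta f*\Delta_0g+\Delta_0f*\delta g-\langle\alpha,\beta\rangle\,f\wedge g.$$
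Subtract the same identity with $f,g$ exchanged. Since $\Delta_0f=f\boxtimes1+1\boxtimes f$, and likewise for $g$, we obtain (2). ∎

**Proposition 5.** *With $V_\alpha=V_\alpha(\mathbf L)$, we have $\mathbf L\cong\mathfrak n(V)$ and $\mathbf H\cong\mathcal U(V)$ in $\mathcal K$.*

*Proof.* We check the hypotheses of Proposition 3.

The only indecomposable supported at a real vertex $i$ is the simple representation. For large $n$, this simple splits off every representation of dimension $d+n\epsilon_i$. This gives (R1).

For (R2), let $\alpha,\beta\in F$ be orthogonal. Then $(\alpha,\epsilon_i)=0$ for $i\in\operatorname{supp}\beta$. So no vertex of $\operatorname{supp}\beta\setminus\operatorname{supp}\alpha$ is adjacent to $\operatorname{supp}\alpha$, and symmetrically. We may assume $I_{\alpha+\beta}\neq\emptyset$. The union of the supports is then connected, so the supports coincide.

On this common support, $\alpha$ and $\beta$ are positive radical vectors. Hence the support is an extended Dynkin quiver, possibly the one-loop quiver. Thus $\alpha=m\theta$ and $\beta=n\theta$, where $\theta$ is its minimal imaginary root.

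We use the classification of representations of these quivers [Rin, §3.6]. Indecomposables with dimension vector in $\mathbb N\theta$ are regular. Regular indecomposables are uniserial in the abelian category of regular representations, and are determined by their regular socle $S$ and regular length $l$; denote them by $S[l]$. Their regular composition factors repeat with a period $r$, and one period has total dimension $\theta$. For an oriented cycle the same description holds, by Jordan normal form and the classification of nilpotent representations, with all representations counted as regular.

An indecomposable of dimension $(m+n)\theta$ is thus $Z=S[(m+n)r]$. Its unique regular subrepresentation of dimension $m\theta$ is $S[mr]$, with quotient $S[nr]$. For $f\in L_\alpha$ and $g\in L_\beta$ we get
$$(f*g)(Z)=f(S[mr])\,g(S[nr])=(g*f)(Z).$$
This proves (R2), so $\mathbf L\cong\mathfrak n(V)$. The induced algebra map $\mathcal U(V)\to\mathbf H$ is an isomorphism by PBW and Lemma 2. ∎

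## 6. Proof of Theorem B(1) and B(2)

Use §2 with $A_\alpha=V_\alpha$. For $A\in\mathcal S$ put $GA=\Gamma(A(V))$. Then
$$G(W^S)=T[S],\qquad G\mathfrak n=L,\qquad G\mathcal U=H.$$
Write $\iota:GA\otimes GB\to G(A\otimes B)$ for the external product.

By Lemma 1, there is a projection $T[S\sqcup S']\to T[S]\otimes T[S']$ retaining exactly the partitions each of whose blocks lies in $S$ or in $S'$. It commutes with colour-preserving bijections of $S$ and of $S'$. It therefore extends to a natural map
$$q:G(A\otimes B)\to GA\otimes GB.$$
This map is coassociative, symmetric and counital. It also satisfies
$$q\circ G(\sigma_{23})\circ\iota=(\iota\otimes\iota)\circ\sigma_{23}\circ(q\otimes q)\tag{8}$$
as maps $G(A\otimes B)\otimes G(A'\otimes B')\to G(A\otimes A')\otimes G(B\otimes B')$. To check (8), take all four objects of the form $W^S$. Both sides retain a pair of partitions exactly when the first separates $A$ from $B$ and the second separates $A'$ from $B'$.

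Thus $G$ is a bilax monoidal functor, and we can transport structure along it as in [AM]. Define maps $H\to H\otimes H$, with the ordinary tensor product, by
$$\tilde\Delta=q\circ G(\Delta),\qquad \tilde\delta=q\circ G(\delta),$$
where $\Delta$ and $\delta$ are the maps on $\mathcal U$ from §4.1.

Coassociativity, symmetry and counitality of $q$ show that $\tilde\Delta$ is a cocommutative coproduct, that $\tilde\delta$ is antisymmetric, and that (3) holds. Identity (8) shows that $\tilde\Delta$ is multiplicative and that (4) holds.

So $H$ is a connected graded cocommutative bialgebra over $\mathbb Q$. By the Milnor–Moore theorem, $H=U(\tilde L)$, where $\tilde L$ is its Lie algebra of primitive elements. Naturality of $q$ gives $L\subset\tilde L$ and $\tilde\delta L\subset L\otimes L$. This proves B(1).

By §4.1, $\tilde\delta$ is a twisted cobracket on both $\tilde L$ and $L$. We apply Proposition 3 again, now in vector spaces. Put
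$$\tilde W_\alpha=V_\alpha(\tilde L),\qquad W_\alpha=V_\alpha(L)=L\cap\tilde W_\alpha.$$
It suffices to check (R1) and (R2) for $\tilde L$. Condition (R1) holds because $H_{n\epsilon_i}=\mathbb Qe_i^n$ and, by (S), a power of $\operatorname{ad}e_i$ kills $\mathcal U_d$.

For (R2), take nonzero $x\in\tilde W_\alpha$ and $y\in\tilde W_\beta$, with $\alpha,\beta\in F$ orthogonal. All our maps preserve content, so we may assume $x$ and $y$ have contents $\mu$ and $\nu$. Each letter $\gamma$ of $\mu$ has $(\gamma,\beta)\le0$. These numbers sum to zero, so all of them vanish.

Let $J$ be the set of real letters common to $\mu$ and $\nu$. If $\gamma\notin J$ is a letter of $\mu$, it pairs nonpositively with every letter of $\nu$. It is therefore orthogonal to all of them, and the corresponding generators commute by (S). If $J=\emptyset$, this gives $[x,y]=0$.

Suppose $J\ne\emptyset$. Write $\mu=\mu'+\mu''$, where $\mu'\neq0$ consists of all occurrences of letters in $J$. The letters of $\mu''$ commute with those of $J$. So $x=\sum u_kz_k$, where the $u_k$ are monomials of content $\mu'$ in the $e_i$, and the $z_k\in H$ have content $\mu''$. The $(\mu',\mu'')$-component of $\tilde\Delta x$ is $\sum u_k\otimes z_k$.

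If $\mu''\ne0$, primitivity forces this component to vanish, so $x=0$. If $\mu''=0$, then $x$ is a primitive element of $U(\mathfrak n(0))$, so $x\in V_\alpha(\mathfrak n(0))=0$. Both cases contradict $x\ne0$. This proves (R2), and hence B(2). ∎

## 7. The multiplicities

### 7.1. Two lemmas on kernels

**Lemma 6.** *If $\dim Y<\dim X$, no morphism $K:[Y]\to[X]$ induces a surjection $CF(Y)\to CF(X)$.*

*Proof.* By restriction, assume that $X$ is smooth and irreducible. By stratification, compactification and extension by zero, assume that $Y$ is smooth and projective, possibly disconnected. Write $K=\sum a_k1_{A_k}$ with $A_k\subset Y\times X$ closed.

We use these facts about the singular support $SS$ of constructible complexes [KS].

* It is contained in the union of the conormal bundles of an adapted algebraic Whitney stratification (§8.4).
* Each covector in $SS(\mathcal F\otimes\mathcal G)$ is, in local coordinates, a limit of sums of covectors from $SS(\mathcal F)$ and $SS(\mathcal G)$ at converging base points (Corollary 6.4.5).
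* For the proper projection $p:Y\times X\to X$, the set $SS(Rp_*\mathcal F)$ lies in the projection of $SS(\mathcal F)$ to $T^*X$ (Proposition 5.4.4).
* The characteristic cycle is supported in $SS$ and depends linearly on the stalkwise Euler characteristic function (§§9.4, 9.7).

Since $\dim X+\dim Y<2\dim X$, the projections of the $SS(\mathbb Q_{A_k})$ lie in a proper Zariski closed subset $\Theta\subset T^*X$.

Let $B\subset Y$ be closed. Covectors in $SS(\mathbb Q_{B\times X})$ have zero $X$-component. Therefore
$$SS\big(Rp_*(\mathbb Q_{A_k}\otimes\mathbb Q_{B\times X})\big)\subset\Theta.$$
The functions $1_B$ span $CF(Y)$, so every function in the image of $K$ has characteristic cycle supported in $\Theta$. But the characteristic cycle of $1_{\{x\}}$ is $T_x^*X$, which is not contained in $\Theta$ for general $x$. ∎

Call $A\in\mathcal K$ *finite* if $\dim\Gamma A<\infty$. Say that a kernel on $X\times Y$ has *finite rank* if it lies in $CF(X)\otimes CF(Y)$. Constructible functions take finitely many values, so a kernel has finite rank exactly when it has finitely many distinct rows. The same holds for columns.

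If $A$ is the image of an idempotent kernel $e$, then $A$ is finite exactly when $e$ has finite rank. In that case its identity factors through a sum of copies of $\mathbb 1$, so $A\cong\mathbb 1^{\oplus\dim\Gamma A}$.

**Lemma 7.** *Let $S\ne\emptyset$, and suppose that no $A_{\alpha(s)}$ is finite. Then $T[S]/D[S]$ contains a free $\mathbb Q[\operatorname{Aut}S]$-module of rank $\mathfrak c$.*

*Proof.* Let $A$ be the image of an idempotent kernel $e$ of infinite rank on $X\times X$. Equality of rows is a constructible equivalence relation with infinite quotient, so some curve meets infinitely many classes. Repeating this for columns gives irreducible affine curves $C,C'\subset X$ such that $e|_{C\times C'}$ has infinite rank.

Modulo finite rank, this restriction is a nonzero combination of characteristic functions of curves dominating both factors. Choose a nonconstant regular function $C\to\mathbb A^1$ that is injective on the general fibre of the union of these curves over $C'$. Precomposing with pullback along it gives morphisms
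$$[\mathbb A^1]\to A\to[C'].$$
Their composite is, modulo finite rank, a kernel $k$ whose support is infinite and has finite fibres over both factors.

If $|S|=1$, we are done. The rows of $k$ have finite supports that cover a cofinite subset of $C'$, so they span a space of dimension $\mathfrak c$.

Let $|S|\ge2$. Making the construction for each colour gives equivariant maps
$$CF(\mathbb A^S)\to T[S]\to CF\Big(\prod_s C'_s\Big).$$
The second map preserves decomposability. Modulo decomposable functions, the composite is $K=\bigotimes_s k_s$.

Let $E\subset\mathbb C$ be a countable field over which all the $C_s'$ and $k_s$ are defined. Choose $\mathfrak c$ lines $\ell_j=u_j+\mathbb Cv_j\subset\mathbb A^S$ such that all coordinates of all the $u_j,v_j$ are algebraically independent over $E$. It suffices to show that a nontrivial finite combination
$$h=\sum_{\sigma\in\operatorname{Aut}S,\ j}a_{\sigma,j}\,K(1_{\sigma\ell_j})$$
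is not decomposable. We may assume $a_{1,1}\ne0$.

Let $E'$ be generated over $E$ by the $u_j,v_j$ that occur. Take $t=u_1+\tau v_1$ with $\tau$ transcendental over $E'$. Choose $z=(z_s)$ with $k_s(t_s,z_s)\ne0$ for every $s$.

Suppose a point $\sigma t'$, with $t'\in\ell_j$, contributes to $h(z)$. Then $(\sigma t')_s$ and $t_s$ are interalgebraic over $E$ for each $s$.

* If $j\ne1$, then $t'$ has transcendence degree $|S|\ge2$ over $E(u_j,v_j)$, which is impossible on $\ell_j$. So $j=1$.
* If $t'\ne t$, then the direction of $v_1$ is algebraic over $E(t)$, which is false. So $t'=t$.
* The coordinates of $t$ are algebraically independent over $E$, so $\sigma=1$.

Exactly one point contributes, and hence $h(z)\ne0$.

The support of $h$ has dimension at most one and is defined over $E'$, while every $z_s$ is transcendental over $E'$. So its closure has a curve component dominating every $C'_s$. This curve occurs in the expansion of $h$ in the basis of characteristic functions of irreducible closed sets. It is not a product for any splitting of $S$ into two nonempty parts. The expansion of a decomposable function contains only such products, so $h$ is not decomposable. ∎

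### 7.2. Proof of Theorem B(3)

By B(2),
$$W_d\cong L_d/[L,L]_d,\qquad \tilde W_d\cong H_d/(H_+^2)_d\qquad(d\in F),$$
where $H_+$ is the augmentation ideal. Both dimensions are at most $\mathfrak c$. If $d$ has disconnected support, then $L_d=0$. It remains to prove the lower bounds.

We use Kac's theorem [K]. Put $p(d)=1-\frac12(d,d)$. If $I_d\neq\emptyset$, then $\dim I_d=p(d)$; and $I_d\ne\emptyset$ for $d\in F^c$.

Let $\Pi_0$ consist of the $\gamma\in\Pi$ for which $V_\gamma=V_\gamma(\mathbf L)$ is finite. It includes the real letters. In the functors $\mathfrak n$ and $\mathcal U$, substitute the fixed vector space $\Gamma V_\gamma$ for each variable indexed by $\Pi_0$. We obtain functors of the remaining variables, which still evaluate to $\mathbf L$ and $\mathbf H$.

Write $\mathfrak n=\mathfrak n^0\oplus\mathfrak u$. Here $\mathfrak n^0$ is the constant part, generated by the letters in $\Pi_0$, and $\mathfrak u$ is the ideal of positive polynomial degree. Put
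$$B=\mathfrak u/[\mathfrak n^0,\mathfrak u],\qquad B'=\mathcal U/(\mathfrak n^0\mathcal U+\mathcal U\mathfrak n^0).$$

**Claim 1: $B_d\ne0$ for $d\in F^c$.** Otherwise, by the Jacobi identity,
$$\mathfrak n_d=\mathfrak n^0_d+\sum_{\gamma\in\Pi_0,\ \gamma<d}[\Gamma V_\gamma,\mathfrak n_{d-\gamma}].$$
We may omit any $\gamma\in F$ with $(\gamma,d-\gamma)=0$, since it is orthogonal to every letter of $\mathfrak n_{d-\gamma}$ and its term vanishes. Each remaining $\gamma$ satisfies
$$p(d-\gamma)-p(d)=(\gamma,d-\gamma)+\tfrac12(\gamma,\gamma)<0.$$
For real $\gamma$ this holds because the expression equals $(\gamma,d)-1$.

Evaluating in $\mathcal K$ gives a split epimorphism $[Y]\to[I_d]$, where $Y$ is a finite disjoint union of points and copies of these $I_{d-\gamma}$. Since $p(d)\ge1$, Kac's theorem gives $\dim Y<\dim I_d$. This contradicts Lemma 6.

**Claim 2: $B'_d\ne0$ for $d\in F$.** By PBW, $\mathcal U/\mathcal U\mathfrak n^0\cong U(\mathfrak u)\cong\operatorname{Sym}\mathfrak u$, and left multiplication by $\mathfrak n^0$ becomes the adjoint action. Taking coinvariants shows that $B$ is a direct summand of $B'$. This settles $d\in F^c$.

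In general, write $d=\sum d_j$ according to the connected components of its support. Each $d_j$ lies in $F^c$. We have $V_\gamma=0$ when $\gamma$ has disconnected support, and the relations between letters on different components just say that they commute. Hence $B'_d=\bigotimes_jB'_{d_j}\ne0$.

**Conclusion.** On functors of the remaining variables without constant term, let $\bar G$ be the additive quotient of $G$ defined by $\bar G(W^S)=T[S]/D[S]$. A nonzero functor $A$ of this kind has a summand $\varepsilon W^S$, where $S\neq\emptyset$ and $\varepsilon\in\mathbb Q[\operatorname{Aut}S]$ is a nonzero idempotent. By Lemma 7, $\dim\bar GA\ge\mathfrak c$.

There are natural surjections
$$L_d\to\bar G(B_d),\qquad H_d\to\bar G(B'_d).$$
They kill $[L,L]_d$ and $(H_+^2)_d$ respectively. Indeed, a bracket or product of two elements of positive polynomial degree vanishes in $\bar G$, and one with a constant factor vanishes in $B$ or $B'$.

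Claims 1 and 2 now give $\dim W_d=\mathfrak c$ for $d\in F^c$ and $\dim\tilde W_d=\mathfrak c$ for $d\in F$. This completes the proof of Theorem B. ∎
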